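\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N(0,1)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\FDP}{\mathrm{FDP}}

\title[ZAD]{ZAD: A $Z$-value Procedure with Side Information That Is Valid under Arbitrary Dependence and Has Oracle Power under Weak Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiple testing procedures that adapt to covariates rely on independence or weak dependence, while procedures that tolerate arbitrary dependence cannot adapt. We show that this trade-off vanishes asymptotically when each $z$-value is a random effect plus noise. From one vector of $z$-values and its covariates, we construct a procedure that controls false discoveries in finite samples for every joint distribution of the noise with standard sub-Gaussian marginals. Whenever the noise happens to be standard normal and weakly dependent, the same procedure attains the power of the conditional local false discovery rate oracle, for every joint distribution of effects and covariates. It needs no working model, data masking, replicates or covariance estimate. The reason is a rigidity property of Gaussian convolutions, which we derive from an extension of Hardy's uncertainty principle. Under strong dependence, its bound on the number of false discoveries is essentially unimprovable. We also prove that no such procedure exists if the effects are fixed, or if the sub-Gaussian constant is relaxed by any amount.
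\end{abstract}

\maketitle

\section{Introduction}

Side information can greatly increase the number of discoveries in a large-scale testing problem. The benchmark is an oracle that ranks hypotheses by their conditional local false discovery rates (CLfdr; \citealp{SC07,CS09}). \citet{LS21} showed that this oracle depends on the $z$-values, and not only on the two-sided $p$-values. Their ZAP procedures emulate it and control the false discovery rate (FDR; \citealp{BH95}) even if the working model is wrong. The guarantees do not extend to a wrong assumption about dependence. As for AdaPT \citep{LF18}, the finite-sample theory needs independent nulls, and the asymptotic theory needs laws of large numbers of the kind in \citet{STS04}. This is a serious restriction, because correlation can widen, shift or skew a histogram of null $z$-values until it looks like signal \citep{E07}.

The known protection against arbitrary dependence is expensive. With $m$ hypotheses, \citet{BY01} divide the nominal level by about $\log m$, and the factor cannot be removed \citep{GR08}. In any fixed two-group model, their procedure finds a vanishing fraction of the signals. Reshaped and e-value procedures \citep{BR08,WR22} can be tuned to an alternative guessed in advance, but they cannot learn it (Theorem~\ref{thm:impossible}). Joint normality does not remove the difficulty. The Benjamini--Hochberg procedure can then exceed its level by an unbounded factor \citep{D26,L26}, and the dimension-free guarantee of \citet{W26} requires a much smaller nominal level. The methods of \citet{FHG12} and \citet{FL22} are more powerful, but take the covariance matrix as an input. The analyst therefore seems forced to decide, before seeing the data, whether to trust weak dependence.

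This paper shows that, asymptotically, the decision is unnecessary. If the noise is in fact weakly dependent, the $z$-values alone can prove that its realized distribution is the theoretical null. We use this to build a procedure for $\mathbf z$-values under \textbf{a}rbitrary \textbf{d}ependence, called ZAD.

The closest earlier work is that of \citet{SS18}, who build on \citet{S10}. They model the $z$-values as a convolution of a prior with the realized distribution of correlated noise, and fit both factors by penalized likelihood. They observe that correlation inflates the shoulders of the histogram but not its tails, and give numerical evidence that it can often be separated from signal. Our results give a precise nonparametric form of this separation, together with an error guarantee. For contrast, when the null mean and variance are unknown and the alternatives are arbitrary, \citet{RV22} show that an oracle can be matched only if the signals are sparse.

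We make three contributions. First, ZAD is valid in finite samples under arbitrary dependence of the noise and has oracle power under weak dependence. To our knowledge, no earlier procedure based on a single vector of $z$-values has both properties, even without covariates. Second, we determine what can be certified under strong dependence. Third, we show that two of our assumptions cannot be relaxed. These are results about what is statistically possible: we prove no rate of convergence and give no fast algorithm for ZAD.

Section~\ref{sec:setup} gives the model and the main idea. Section~\ref{sec:zad} defines ZAD and states its properties. Section~\ref{sec:limits} contains the impossibility results, and Section~\ref{sec:discuss} lists open problems. All proofs are in the appendices.

\section{Problem Formulation and Basic Framework}\label{sec:setup}

\subsection{The problem statement}

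We observe covariates $X_i\in\R^p$ and $z$-values
\begin{equation}\label{eq:model}
Z_i=\mu_i+\eps_i,\qquad i=1,\dots,m,
\end{equation}
and test the hypotheses $\mu_i=0$. For $\cR\subset\{1,\dots,m\}$, let
\[
V(\cR)=\#\{i\in\cR:\mu_i=0\},\qquad \FDP(\cR)=V(\cR)/(|\cR|\vee1).
\]
The FDR of a procedure is its expected false discovery proportion (FDP). A region $C\subset\R^p\times\R$ rejects $\cR_C=\{i:(X_i,Z_i)\in C\}$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\widehat Q$ for the characteristic function of a law $Q$.

We do not assume that the null distribution is known. It is enough that
\begin{equation}\label{eq:tail}
\PP(|\eps_i|>t)\le 2e^{-t^2/2}\qquad\text{for all $t\ge0$ and all $i$},
\end{equation}
which holds in particular if each $\eps_i$ is standard normal. Validity uses only the following consequence of \eqref{eq:tail}, obtained by integrating the tail.

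\begin{assumption}[Tails of the noise]\label{as:tail}
$m^{-1}\sum_{i=1}^m\E\, r(\eps_i)\le1$, where
\[
r(x)=\int_0^{|x|}\frac{e^{t^2/2}}{\pi(1+t^2)}\,dt .
\]
\end{assumption}

The second assumption prevents the effects from being arranged to suit the noise. Fix a constant $L<\infty$, and let $\mathrm{BL}$ be the set of 1-Lipschitz functions from $\R$ to $[-1,1]$.

\begin{assumption}[No alignment of effects and noise]\label{as:align}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The pairs $(X_i,\mu_i)$ are i.i.d.\ and are independent of $(\eps_1,\dots,\eps_m)$.
\item[(b)] Given $\{X_j,\eps_j\}_{j=1}^m$, the effects are independent with $\mu_i\sim\nu_{X_i}$. The kernel $\nu$ satisfies
\[
\Big|\int g\,d\nu_x-\int g\,d\nu_{x'}\Big|\le L\|x-x'\|\qquad\text{for all }g\in\mathrm{BL}
\]
and all $x,x'$ in a Borel set that contains the covariates almost surely.
\item[(c)] The $\eps_i$ are i.i.d.\ and are independent of $\{X_j,\mu_j\}_{j=1}^m$.
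\end{enumerate}
\end{assumption}

Case (a) is the normal two-group model with covariates, with no restriction on the prior or on the dependence among the $\eps_i$. It contains Examples 2.1--2.3 and the three main simulation setups of \citet{LS21}, although their general model also allows alternatives that are not of the form \eqref{eq:model}. In case (b), the noise may also depend on the covariates in any way, as in spatial problems. Case (c) allows fixed effects when the noise is independent. The analyst need not know which case holds.

\subsection{What dependence can imitate}

The following example shows that signal cannot be certified from the bulk of the histogram.

\begin{example}\label{ex:mimic}
Let $h(z)=0.9\phi(z)+0.1\phi(z-1.5)$, and let $f$ be $h$ conditioned on $z\le4$. Then $0.07f\le\phi$. With probability $0.07$, draw all the $\eps_i$ independently from $f$. Otherwise draw them all from $(\phi-0.07f)/0.93$. Each $\eps_i$ is exactly standard normal. Yet in $7\%$ of experiments, the global null produces a sample from a law within total variation distance $0.001$ of a model with $10\%$ signals.
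\end{example}

The truncation is needed because $h/\phi$ is unbounded. Excluding the global null is not enough, however. The far tail could come from a few real signals, while dependence supplies most of the rejections. We must exclude every such mixed explanation.

\subsection{The ZAD framework and a preview of the argument}

Under Assumption~\ref{as:align}, a distortion of the noise acts on the signals as well as the nulls. Leaving covariates aside, the histogram of the $z$-values is therefore close to $\nu'*f$, where $\nu'$ is the law of the effects and $f$ is the realized histogram of the noise. Assumption~\ref{as:tail} and Markov's inequality force $f$ to have nearly Gaussian tails.

Suppose that the data look as they would under independence, so that $\nu'*f=\nu*\N$ for some $\nu$. If $\nu'$ has no atom at zero, there are no false discoveries. If it has one, then $|\widehat{\nu'}|$ is bounded below on a fixed fraction of every long interval, and $\widehat f$ must have Gaussian decay there. By an uncertainty principle, only the standard normal law decays this fast in both space and frequency. Hence the worst explanation of the data is the classical one, and guarding against all explanations costs nothing in the limit.

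\section{The Data-Driven ZAD Procedure}\label{sec:zad}

\subsection{Preliminaries: the oracle and a rigidity theorem}

Let $P$ be any law of $(X,\mu)$, and let $\nu_x$ be the conditional law of $\mu$ given $X=x$. Let $F_P$ be the law of $(X,\mu+\eps)$ for an independent $\eps\sim\N$. The CLfdr is
\[
\ell(x,z)=\frac{\nu_x(\{0\})\,\phi(z)}{\int\phi(z-u)\,\nu_x(du)} .
\]
The expected number of true discoveries per hypothesis made by the oracle at level $\alpha$ is
\begin{equation}\label{eq:oracle}
\beta_P(\alpha)=\sup\Big\{\int_C(1-\ell)\,dF_P:\ \int_C(\ell-\alpha)\,dF_P\le0\Big\}.
\end{equation}
The constraint says that the region $C$ has marginal FDR at most $\alpha$. The optimal region thresholds $\ell$ \citep{SC07,CS09}.

Our power results rest on the following fact.

\begin{theorem}[Rigidity of Gaussian convolutions]\label{thm:rigid}
Let $\nu,\nu',f$ be probability measures on $\R$ with
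\[
\nu'*f=\nu*\N,\qquad \nu'(\{0\})>0,\qquad \int r\,df<\infty .
\]
Then $f=\N$ and $\nu'=\nu$.
\end{theorem}

No moment or support condition is placed on $\nu$ or $\nu'$, and the atom may be arbitrarily small. Neither side condition can be dropped, as one sees by taking $f$ or $\nu'$ to be the point mass at zero. The statement is in the spirit of the decomposition theorem of \citet{C36}. For other conditions that identify an unknown noise law, see \citet{GLL22}.

\subsection{Finite-sample validity}

For laws on $\R^k$, define
\[
d(Q,Q')^2=\int|\widehat Q(\omega)-\widehat{Q'}(\omega)|^2\,\mathcal N(0,I_k)(d\omega).
\]
This is the maximum mean discrepancy with a Gaussian kernel \citep{G12}. Let $\cM$ be the set of laws of a single triple $(X,\mu,\eps)$ that satisfy Assumption~\ref{as:align}(a) or (b) with $m=1$. Under each of these laws, $\mu$ and $\eps$ are conditionally independent given $X$.

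For a candidate vector of effects $\theta\in\R^m$, let $Q_\theta$ be the empirical law of the triples $(X_i,\theta_i,Z_i-\theta_i)$. ZAD retains a candidate if its residuals are not aligned with it and are not too extreme.

\begin{algorithm}[ZAD]
The inputs are $\{X_i,Z_i\}_{i=1}^m$ and levels $\alpha,\delta\in(0,1)$.
\begin{enumerate}
\item With $\rho_m=m^{-1/2}\big[1+\sqrt{2\log\{(m+1)/\delta\}}\big]$, form
\[
\Theta=\Big\{\theta\in\R^m:\ \inf_{M\in\cM}d(Q_\theta,M)\le\rho_m,\quad \sum_{i=1}^m r(Z_i-\theta_i)\le\frac{m+1}{\delta}\Big\}.
\]
\item For each $\cR$, set $\overline V(\cR)=\max_{\theta\in\Theta}\#\{i\in\cR:\theta_i=0\}$.
\item Reject a largest set $\widehat\cR$ such that $\overline V(\widehat\cR)\le\alpha|\widehat\cR|$, breaking ties by a fixed rule.
\end{enumerate}
\end{algorithm}

The set $\Theta$ always contains $\theta=(Z_1,\dots,Z_m)$. As a function of the data it is locally bounded and has a closed graph, so $\overline V(\cR)$ is upper semicontinuous and hence measurable. Deriving FDP bounds from a confidence set follows \citet{GW06} and \citet{GS11}. Optimizing over all priors consistent with the data is also the idea of F-localization \citep{IW22}.

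\begin{theorem}[Validity under arbitrary dependence]\label{thm:valid}
Under Assumptions~\ref{as:tail} and \ref{as:align}, for every $m$,
\[
\PP\big\{V(\cR)\le\overline V(\cR)\text{ for all }\cR\subset\{1,\dots,m\}\big\}\ge1-\delta .
\]
In particular, $\PP\{\FDP(\widehat\cR)>\alpha\}\le\delta$, and the FDR is at most $\alpha+\delta$.
\end{theorem}

Since the bound is simultaneous, it also covers any set obtained by fitting a working model to the full, unmasked data.

\subsection{Oracle power under weak dependence}

Our main result is that this protection is asymptotically free.

\begin{theorem}[Oracle power]\label{thm:oracle}
Fix $\alpha$, $\delta$ and $L$, and let $P$ be any law on $\R^p\times\R$. Suppose that \eqref{eq:tail} and Assumption~\ref{as:align} hold for each $m$, and that the empirical law of the triples $(X_i,\mu_i,\eps_i)$ converges weakly, in probability, to $P\otimes\N$. Then
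\[
\PP\{\FDP(\widehat\cR)\le\alpha\}\to1
\qquad\text{and}\qquad
\frac{|\widehat\cR|-V(\widehat\cR)}{m}\ \ge\ \beta_P(\alpha)-o_p(1).
\]
Moreover, $\beta_P$ is left-continuous on $(0,1)$.
\end{theorem}

In case (a) with $(X_i,\mu_i)\sim P$, the convergence condition holds as soon as the empirical distribution function of the noise tends to $\Phi$ in probability. This is the usual meaning of weak dependence, and no rate is required. It covers all stationary ergodic noise with standard normal marginals.

The theorem needs no smoothness or parametric form for $P$, and no lower bound on the proportion of nulls. In particular, the gap to the oracle that \citet{LS21} report in their third setup closes as $m\to\infty$. To control the FDR at $\alpha$, one can run ZAD at level $\alpha-\delta$. By left-continuity, the limiting loss of power is then arbitrarily small for small $\delta$.

\subsection{Strong dependence}

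When the noise has pervasive factors, the empirical law $F_m$ of the pairs $(X_i,Z_i)$ need not approach any $F_P$. We can still describe ZAD near an arbitrary law $F$ on $\R^p\times\R$. Let $\mathcal E(F)$ be the set of $Q\in\cM$ under which $(X,\mu+\eps)\sim F$ and $\E_Q\,r(\eps)\le1/\delta$. Put
\[
Q^0(C)=Q\{\mu=0,\ (X,\eps)\in C\},\qquad v_F(C)=\sup_{Q\in\mathcal E(F)}Q^0(C).
\]

\begin{theorem}[Limit of the bound and its optimality]\label{thm:limit}
Let $C$ be a closed region.
\begin{enumerate}
\item[(i)] For each $\eta>0$, there are $m_0$ and a weak neighborhood $U$ of $F$ such that $\overline V(\cR_C)\le m\{v_F(C)+\eta\}$ for every data set with $m\ge m_0$ and $F_m\in U$.
\item[(ii)] Let $\widetilde V_m$ be any statistics such that $\PP\{V(\cR_C)\le\widetilde V_m\}\ge1-\delta$ whenever Assumptions~\ref{as:tail} and \ref{as:align} hold. Suppose that $\widetilde V_m/m\to v$ in probability, for a constant $v$, when the data are i.i.d.\ from $F$. Then $v\ge Q^0(C)$ for every $Q\in\mathcal E(F)$ with $\E_Q\,r(\eps)<1/\delta$.
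\end{enumerate}
\end{theorem}

Part (i) is deterministic, so it applies to each realization of the latent factors. By part (ii), apart from the boundary case $\E_Q\,r(\eps)=1/\delta$, no bound with the same guarantee has a smaller limit at any $F$.

\subsection{Computation and a convex certificate}

Step (2) of ZAD is a nonconvex problem. When most hypotheses are null, its central task, which is to certify the theoretical null, has a convex relaxation. Let $\varphi_m(\omega)=m^{-1}\sum_je^{\ii\omega Z_j}$, and let $\mathcal F_m$ be the convex set of laws $f$ on $\R$ such that
\[
\int r\,df\le\frac{m+1}{m\delta},\qquad
\int\big(|\widehat f(\omega)|-3|\varphi_m(\omega)|\big)_+^2\,\phi(\omega)\,d\omega\le9\rho_m^2 .
\]

\begin{theorem}[Certifying the theoretical null]\label{thm:convex}
Under Assumptions~\ref{as:tail} and \ref{as:align}(a) with $\PP(\mu_1=0)\ge2/3$, the set $\mathcal F_m$ contains the empirical law of $\eps_1,\dots,\eps_m$ with probability at least $1-\delta$. Along any sequence of data sets whose $z$-values have empirical laws converging weakly to some $\nu*\N$,
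\[
\sup_{f\in\mathcal F_m}\ \sup_t\big|f((-\infty,t])-\Phi(t)\big|\to0,
\]
where the supremum over an empty set is zero.
\end{theorem}

\section{Necessity of the Assumptions}\label{sec:limits}

Consider the simplest form of side information. There are $K$ strata of $n$ hypotheses each, and $X_i\in\{1,\dots,K\}$ is the stratum. Fix $c>0$ and $w\in(0,1)$. Under $\PP_k$, each effect in stratum $k$ independently equals $c$ with probability $w$, all other effects are zero, and the noise is i.i.d.\ $\N$. Define the average power of a procedure $\cR$ by
\[
\Pi=\frac1K\sum_{k=1}^K\E_k\min\Big\{\frac{|\cR|}{wn},1\Big\}.
\]
For large $c$, the region $\{x=k,\ z>c/2\}$ is feasible in \eqref{eq:oracle}. By Theorem~\ref{thm:oracle}, ZAD then has $\liminf_{n}\Pi\ge\Phi(c/2)$ for every $K$.

\begin{theorem}[Impossibility of learning]\label{thm:impossible}
Fix $\eta>0$ and $\sigma>1$. For all sufficiently large $K$ and every $n$, a procedure has $\Pi\le\alpha+\eta$ if it controls the FDR at level $\alpha$ over either of these classes:
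\begin{enumerate}
\item[(i)] all fixed vectors of effects, with all noise vectors that have $\N$ marginals;
\item[(ii)] all models that satisfy Assumption~\ref{as:align}(b) and $\PP(|\eps_i|>t)\le2e^{-t^2/(2\sigma^2)}$ for all $i$ and $t\ge0$.
\end{enumerate}
\end{theorem}

Rejecting everything with probability $\alpha$ already gives $\Pi=\alpha$. Part (i) applies to every procedure that is valid for arbitrarily dependent $p$-values or e-values, so none of them can have the power in Theorem~\ref{thm:oracle}. Part (ii) shows that the exponent in \eqref{eq:tail} is critical.

\section{Discussion}\label{sec:discuss}

In the normal two-group model with side information, weak dependence need not be assumed in order to benefit from it. \citet{LS21} found that the sign of a $z$-value carries information that a two-sided $p$-value loses. The additive Gaussian structure carries further information, enough to rule out dependence as the source of an apparent signal.

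Several limitations remain. The power guarantee concerns a nonvanishing fraction of signals and exact point nulls. Example~\ref{ex:mimic} and Theorem~\ref{thm:impossible}(ii) suggest that very large samples may be needed when the signals are weak, and we have not determined the best rate. A practical algorithm, perhaps built on Theorem~\ref{thm:convex}, is also open. Finally, the noise constructed for Theorem~\ref{thm:impossible}(i) is not jointly normal, so our results do not settle the case of fixed effects with jointly normal noise.

\appendix

\section{Proof of the rigidity theorem}

\subsection{Hardy's principle on a thick set}

Call a closed set $E\subset\R$ \emph{thick} if there are $\gamma,T>0$ such that $|E\cap I|\ge\gamma|I|$ for every interval $I$ of length at least $2T$. Here $|\cdot|$ is Lebesgue measure. We write $\zeta=s+\ii t$.

\begin{lemma}\label{lem:hardy}
Let $G$ be entire with $|G(\zeta)|\le A(1+|t|)^3e^{s^2/2}$ for some $A<\infty$. If $G$ is bounded on a thick set $E$, then $G$ is constant.
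\end{lemma}

For $E=\R$, this is a form of the theorem of \citet{H33}, and Step 2 below is the classical argument for it. For versions on discrete sets, see \citet{Ly26}. We use the Phragm\'en--Lindel\"of principle in this form \citep[Section~2.3]{R95}: if a function is subharmonic in a sector of opening less than $\pi/2$, continuous on its closure, nonpositive on its boundary, and bounded above by a multiple of $1+|\zeta|^2$, then it is nonpositive.

\begin{proof}
Let $q$ be the Taylor polynomial of $G$ of degree two at the origin, and let $G_1=(G-q)/\zeta^3$. This function is entire. For some $B>0$, we have $|G_1|\le Be^{s^2/2}$ everywhere and $|G_1|\le B$ on $E$. Thus $u=\log^+(|G_1|/B)$ is continuous and subharmonic, with
\begin{equation}\label{eq:u}
0\le u(\zeta)\le s^2/2,\qquad u=0\text{ on }E .
\end{equation}
It suffices to show that $u$ is bounded. Then $G_1$ is constant, so $G$ is a polynomial that is bounded on an unbounded set, and hence is constant.

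\emph{Step 1: thickness slows the growth on the real axis.} Fix $s_0\in\R$, and let $u^*(R)$ be the maximum of $u$ on $|\zeta-s_0|\le R$. We claim that
\begin{equation}\label{eq:double}
u^*(R)\le\vartheta\,u^*(2R)\quad\text{for }R\ge T,\qquad\text{where }\vartheta=1-\tfrac25\gamma\log\tfrac54\in(0,1).
\end{equation}
Translate and rescale so that $s_0=0$ and $R=1$. Then $E'=E\cap[-1,1]$ has measure at least $2\gamma$. On $|\zeta|\le2$, consider the Green potential
\[
W(\zeta)=\int_{E'}\log\frac{|4-\zeta y|}{2|\zeta-y|}\,dy .
\]
It is continuous, and it is harmonic off $E'$. The identity
\[
|4-\zeta y|^2-4|\zeta-y|^2=(4-|\zeta|^2)(4-y^2)
\]
shows that the integrand is nonnegative, vanishes for $|\zeta|=2$, and is at least $\log\frac54$ for $|\zeta|\le1$. The integrand is also at most $\log3+\log^+(1/|s-y|)$, so $W\le2\log3+2<5$.

The function $u+u^*(2)W/5$ is therefore subharmonic off $E'$, and it is at most $u^*(2)$ on both $E'$ and the circle $|\zeta|=2$. By the maximum principle, it is at most $u^*(2)$ on the whole disc. Since $W\ge2\gamma\log\frac54$ on the unit disc, \eqref{eq:double} follows.

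Let $\kappa=\log_2(1/\vartheta)>0$. Applying \eqref{eq:double} at the radii $T,2T,4T,\dots$ gives
\begin{equation}\label{eq:gain}
u(s_0)\le(2T/R)^\kappa\,u^*(R)\qquad\text{for all }R\ge T .
\end{equation}

\emph{Step 2: growth on the real axis controls growth in the plane.} Suppose that $u(s)\le A_1(1+|s|^b)$ on $\R$, where $0\le b<2$. On the first quadrant, define the harmonic function
\[
H(\zeta)=A_1+A_1|\zeta|^b\,\frac{\cos\{b(\arg\zeta-\pi/4)\}}{\cos(b\pi/4)}\ \ge\ A_1(1+|\zeta|^b).
\]
For $\eta>0$, the function $u-H-\eta st$ is subharmonic there. It is nonpositive on the positive real axis. By \eqref{eq:u}, it is also nonpositive where $0\le s\le2\eta t$. The rest of the quadrant is a sector of opening less than $\pi/2$, on which the function is at most $|\zeta|^2/2$. By the Phragm\'en--Lindel\"of principle, it is nonpositive there too. Letting $\eta\downarrow0$ gives $u\le H$. The other quadrants are treated by reflection, so $u(\zeta)=O(1+|\zeta|^b)$ on $\mathbb C$.

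\emph{Step 3: iteration.} Suppose that $u(\zeta)=O(1+|\zeta|^b)$ on $\mathbb C$ for some $0<b\le2$. Taking $R=T+|s_0|$ in \eqref{eq:gain} gives the same bound on $\R$ with exponent $\max(b-\kappa,0)$. Step 2 extends it to $\mathbb C$. By \eqref{eq:u} we may start from $b=2$, and after finitely many rounds we reach $b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

For $|x|\ge1$, restricting the integral that defines $r$ to $[\,|x|-1/|x|,\,|x|\,]$ gives
\[
r(x)\ge \frac{e^{x^2/2-1}}{\pi|x|(1+x^2)}.
\]
Hence $A_0=\int e^{x^2/2}(1+|x|)^{-3}f(dx)$ is finite. It follows that $\widehat f$ is entire and that
\[
|\widehat f(s+\ii t)|\le\int e^{-tx}f(dx)\le A_0e^{t^2/2}\sup_x(1+|x|)^3e^{-(x+t)^2/2}\le A(1+|t|)^3e^{t^2/2}.
\]
Therefore
\begin{equation}\label{eq:G}
G(\zeta)=e^{\zeta^2/2}\widehat f(\zeta)\qquad\text{satisfies}\qquad|G(\zeta)|\le A(1+|t|)^3e^{s^2/2}.
\end{equation}

Let $a=\nu'(\{0\})$. By dominated convergence, we can choose $T$ so that $\int_{x\ne0}\min\{1,1/(T|x|)\}\,\nu'(dx)\le a/4$. For every $s_0\in\R$ and $R\ge T$,
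\[
\Big|\frac1{2R}\int_{s_0-R}^{s_0+R}\widehat{\nu'}(s)\,ds\Big|
=\Big|a+\int_{x\neq0}e^{\ii s_0x}\,\frac{\sin Rx}{Rx}\,\nu'(dx)\Big|\ge\frac{3a}4 .
\]
Since $|\widehat{\nu'}|\le1$, the closed set $E=\{s:|\widehat{\nu'}(s)|\ge a/4\}$ is thick, with $\gamma=a/2$.

The convolution identity says that $\widehat{\nu'}\,G=\widehat\nu$ on $\R$. So $|G|\le4/a$ on $E$, and Lemma~\ref{lem:hardy} gives $G\equiv G(0)=1$. Thus $f=\N$ and $\widehat{\nu'}=\widehat\nu$. \qed

\section{Proof of the finite-sample guarantee}\label{app:valid}

We prove Theorem~\ref{thm:valid}. Let $Q_\mu$ be the empirical law of the true triples $(X_i,\mu_i,\eps_i)$. Condition on the noise in case (a), on the covariates and noise in case (b), and on the covariates and effects in case (c). In each case the triples become independent. Let $M$ be the average of their conditional laws.

In cases (a) and (c), $M$ is the product of a law of $(X,\mu)$ and a law of $\eps$. In case (b), under $M$ the pair $(X,\eps)$ has its empirical law, and $\mu\sim\nu_X$ given that pair. So $M\in\cM$ in all three cases.

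For each $\omega$, the value $\widehat{Q_\mu}(\omega)$ is an average of $m$ conditionally independent variables of modulus one, and its conditional mean is $\widehat M(\omega)$. The conditional mean of $d(Q_\mu,M)^2$ is therefore at most $1/m$. Changing one triple changes $d(Q_\mu,M)$ by at most $2/m$. The bounded differences inequality \citep{M89} then gives $\PP\{d(Q_\mu,M)>m^{-1/2}+x\}\le e^{-mx^2/2}$, so
\begin{equation}\label{eq:conc}
\PP\{d(Q_\mu,M)>\rho_m\}\le\frac{\delta}{m+1}.
\end{equation}
By Assumption~\ref{as:tail} and Markov's inequality,
\[
\PP\Big\{\sum_ir(\eps_i)>\frac{m+1}\delta\Big\}\le\frac{m\delta}{m+1}.
\]
Hence $(\mu_1,\dots,\mu_m)\in\Theta$ with probability at least $1-\delta$. On this event, $V(\cR)\le\overline V(\cR)$ for all $\cR$, and so $\FDP(\widehat\cR)\le\alpha$. \qed

\section{Proofs of the asymptotic results}

\subsection{A technical lemma}

\begin{lemma}\label{lem:closed}
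The distance $d$ metrizes weak convergence of probability measures, and $\cM$ is weakly closed.
\end{lemma}

\begin{proof}
Weak convergence implies convergence in $d$, by dominated convergence. Conversely, let $d(Q_k,Q)\to0$. The characteristic functions are bounded and converge in $L^2$ on compact sets. By Fourier inversion, $\int g\,dQ_k\to\int g\,dQ$ for all smooth compactly supported $g$. Since $Q$ is a probability measure, $Q_k\to Q$ weakly.

Product laws form a closed set, so it remains to consider laws $M_k$ of type (b), with kernels $\nu^k$, that converge weakly to some $M$. Fix $g\in\mathrm{BL}$. Extend $x\mapsto\int g\,d\nu^k_x$ from its set of full measure to an $L$-Lipschitz function $\psi_k:\R^p\to[-1,1]$. Along a subsequence, $\psi_k$ converges locally uniformly to an $L$-Lipschitz function $\psi_g$. For every bounded continuous $b$,
\[
\int\{g(\mu)-\psi_k(X)\}\,b(X,\eps)\,dM_k=0 .
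\]
By tightness we may pass to the limit, which gives $\E_M[g(\mu)\mid X,\eps]=\psi_g(X)$.

Apply this to a countable subset of $\mathrm{BL}$ that is dense for locally uniform convergence. It follows that, under $M$, the conditional law of $\mu$ given $(X,\eps)$ is a kernel $\nu_X$. On one Borel set of full measure, $\int g\,d\nu_x=\psi_g(x)$ for all $g$ in the countable subset. The Lipschitz inequality holds on this set for those $g$, and by dominated convergence for all $g\in\mathrm{BL}$. Thus $M\in\cM$.
\end{proof}

In case (a), the law $M$ in \eqref{eq:conc} is $P\otimes f_m$, where $f_m$ is the empirical law of the noise. So Lemma~\ref{lem:closed} also justifies the first remark after Theorem~\ref{thm:oracle}.

\subsection{Proof of Theorem~\ref{thm:limit}}

(i) Suppose the claim fails for some $\eta>0$. Then there are data sets of sizes $m_k\to\infty$ with $F_{m_k}\to F$ weakly, and retained candidates $\theta^k$, such that $Q_k=Q_{\theta^k}$ satisfies $Q_k^0(C)>v_F(C)+\eta$.

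Under $Q_k$, the pair $(X,\mu+\eps)$ has law $F_{m_k}$, and $\E_{Q_k}r(\eps)\le(1+1/m_k)/\delta$. Hence $(Q_k)$ is tight. Let $Q$ be a subsequential weak limit. Then $(X,\mu+\eps)\sim F$ under $Q$, and $\E_Q\,r(\eps)\le1/\delta$ because $r$ is continuous and nonnegative. Since $\rho_{m_k}\to0$, Lemma~\ref{lem:closed} gives $Q\in\cM$. So $Q\in\mathcal E(F)$.

The set $\{\mu=0,\ (X,\eps)\in C\}$ is closed. The portmanteau theorem therefore gives $Q^0(C)\ge v_F(C)+\eta$, a contradiction.

(ii) Choose $\delta'\in(\delta,1]$ with $\delta'\,\E_Q\,r(\eps)\le1$. Draw i.i.d.\ triples from $Q$, and multiply all their noise terms by a single independent Bernoulli$(\delta')$ variable. The resulting model satisfies Assumption~\ref{as:tail}, because $r(0)=0$. It satisfies Assumption~\ref{as:align}(a) or (b), according to the type of $Q$. Coverage in this model implies
\[
\PP_Q\{V(\cR_C)>\widetilde V_m\}\le\delta/\delta'<1,
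\]
where $\PP_Q$ denotes i.i.d.\ sampling from $Q$. Under $\PP_Q$, we have $V(\cR_C)/m\to Q^0(C)$ and $\widetilde V_m/m\to v$ in probability. Hence $v\ge Q^0(C)$. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Write $F=F_P$. By assumption, $F_m\to F$ weakly in probability.

\emph{Step 1: the classical explanation is the worst one.} Let $Q\in\mathcal E(F)$. Under $Q$, the covariate has the same law as under $P$. Given $X=x$, the variables $\mu$ and $\eps$ are independent, with laws $\nu'_x$ and $f_x$, say. For almost every $x$,
\[
\nu'_x*f_x=\nu_x*\N\qquad\text{and}\qquad\int r\,df_x<\infty .
\]
By Theorem~\ref{thm:rigid}, either $\nu'_x(\{0\})=0$, or $\nu'_x=\nu_x$ and $f_x=\N$. In both cases, $\nu'_x(\{0\})f_x\le\nu_x(\{0\})\N$ as measures. Integrating over $x$ gives $Q^0(C)\le\int_C\ell\,dF$. Theorem~\ref{thm:limit}(i) now shows that, for every closed $C$,
\begin{equation}\label{eq:exact}
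\overline V(\cR_C)/m\le\int_C\ell\,dF+o_p(1).
\end{equation}

\emph{Step 2: strictly feasible regions are matched.} Call a Borel region $C$ \emph{feasible} if $\int_C(\ell-\alpha)\,dF\le0$, and \emph{strictly feasible} if the inequality is strict. Let $C$ be strictly feasible. Approximate it from within by a compact set, and take a small closed neighborhood $C'$ of that set. All but countably many radii give $F(\partial C')=0$. We can thus make $F(C\triangle C')$ arbitrarily small, with $F(\partial C')=0$ and $C'$ strictly feasible.

Then $|\cR_{C'}|/m\to F(C')$ in probability. By \eqref{eq:exact}, $\overline V(\cR_{C'})\le\alpha|\cR_{C'}|$ with probability tending to one. Since $\widehat\cR$ is a largest set with this property,
\begin{equation}\label{eq:size}
|\widehat\cR|/m\ge F(C)-o_p(1).
\end{equation}

\emph{Step 3: feasible regions are matched.} For fixed $x$, the function $\ell(x,\cdot)$ is identically $0$ or $1$ when $\nu_x(\{0\})$ is $0$ or $1$. Otherwise,
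\[
\frac1{\ell(x,z)}=\frac1{\nu_x(\{0\})}\int e^{uz-u^2/2}\,\nu_x(du)
\]
is strictly convex in $z$. Hence $F\{\ell=\alpha\}=0$.

If $\int_C(\ell-\alpha)\,dF=0$ and $F(C)>0$, then $C\cap\{\ell>\alpha\}$ therefore has positive mass. As $F$ has no atoms, removing an arbitrarily small part of this set makes $C$ strictly feasible. So \eqref{eq:size} holds for every feasible $C$. A strictly feasible region stays feasible when $\alpha$ is lowered slightly, so this also proves that $\beta_P$ is left-continuous.

\emph{Step 4: certified discoveries.} We claim that
\begin{equation}\label{eq:cert}
\{|\widehat\cR|-\overline V(\widehat\cR)\}/m\ge\beta_P(\alpha)-o_p(1).
\end{equation}
If $\int\ell\,dF<\alpha$, apply \eqref{eq:exact} to the whole space. ZAD then rejects everything with probability tending to one, and \eqref{eq:cert} follows because $\beta_P(\alpha)=1-\int\ell\,dF$.

Otherwise, let $C$ be feasible. The integral of $\ell-\alpha$ over $C\cup\{z\le y\}$ is continuous in $y\in[-\infty,\infty]$. It is nonpositive at $-\infty$ and nonnegative at $+\infty$. So it vanishes on some region $C_1\supset C$, and
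\[
\int_C(1-\ell)\,dF\le\int_{C_1}(1-\ell)\,dF=(1-\alpha)F(C_1).
\]
We also have $|\widehat\cR|-\overline V(\widehat\cR)\ge(1-\alpha)|\widehat\cR|$. Applying \eqref{eq:size} to $C_1$ and taking the supremum over $C$ proves \eqref{eq:cert}.

\emph{Step 5: coverage tends to one.} By \eqref{eq:tail}, for all $i$ and $y>0$,
\[
\E\{r(\eps_i)-r(y)\}_+\le\int_y^\infty\frac{2\,dt}{\pi(1+t^2)} .
\]
The right side tends to zero as $y\to\infty$, and the empirical law of the noise converges to $\N$. Truncating $r$ at $r(y)$ therefore shows that $m^{-1}\sum_ir(\eps_i)\to\int r\,d\Phi\le1<1/\delta$ in probability. Together with \eqref{eq:conc}, this shows that the true effects lie in $\Theta$ with probability tending to one. On that event $V(\widehat\cR)\le\overline V(\widehat\cR)\le\alpha|\widehat\cR|$, and \eqref{eq:cert} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

Let $\nu$ be the law of $\mu_1$ and $f_m$ the empirical law of the noise. Given the noise, the $Z_i$ are independent with average law $\nu*f_m$. The argument of Appendix~\ref{app:valid} shows that, with probability at least $1-\delta$, the law $f_m$ satisfies the first constraint and
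\[
\int|\varphi_m-\widehat\nu\widehat f_m|^2\phi\,d\omega\le\rho_m^2 .
\]
Since $|\widehat\nu|\ge\frac23-\frac13=\frac13$, we have $|\widehat f_m|-3|\varphi_m|\le3|\varphi_m-\widehat\nu\widehat f_m|$. This gives the second constraint.

For the second claim, any sequence of laws chosen from the sets $\mathcal F_m$, with $m\to\infty$, is tight. Each limit point $f$ satisfies $\int r\,df\le1/\delta$. By dominated convergence and continuity, it also satisfies $|\widehat f(\omega)|\le3e^{-\omega^2/2}$ for all real $\omega$. Then \eqref{eq:G} and Lemma~\ref{lem:hardy} with $E=\R$ give $f=\N$. Weak convergence to a law with a continuous distribution function implies uniform convergence of the distribution functions. \qed

\section{Proof of the impossibility theorem}

We prove Theorem~\ref{thm:impossible}. Draw $S$ uniformly from $\{1,\dots,K\}$, and then draw the data from $\PP_S$. Let $\phi_c=\phi(\cdot-c)$ and $h=(1-w)\phi+w\phi_c$. Each $Z_i$ has marginal density $(1-w/K)\phi+(w/K)\phi_c$. For each class, we exhibit another explanation of these data.

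(i) Let $\tau=c+\Phi^{-1}(1-1/K)$ and $\lambda=we^{c\tau-c^2/2}/(K-1)$. Since $\tau\le c+\sqrt{2\log K}$, we have $\lambda\to0$ as $K\to\infty$. Take $K$ large enough that $\lambda<1$. Given $S$ and the data, independently set $\mu_i'=c$ with probability $q_i$ and $\mu_i'=0$ otherwise, where
\[
q_i=\begin{cases}
I(Z_i>\tau)\,w\phi_c(Z_i)/h(Z_i),&X_i=S,\\[2pt]
I(Z_i\le\tau)\,w\phi_c(Z_i)/\{(K-1)\phi(Z_i)\},&X_i\ne S.
\end{cases}
\]
In the second case, $q_i\le\lambda$.

Given $S$, the pairs $(Z_i,\mu_i')$ are independent, and $\PP(\mu_i'=c\mid S)=w/K$ in both cases. So the vector $\mu'$ is independent of $S$, and the law of $Z_i$ given $\mu'$ equals its law given $\mu_i'$. On the event $\{\mu_i'=c\}$, the subdensity of $Z_i$ is
\[
\frac1K\,w\phi_c(z)I(z>\tau)+\frac{K-1}K\cdot\frac{w\phi_c(z)}{K-1}\,I(z\le\tau)=\frac wK\,\phi_c(z).
\]
On $\{\mu_i'=0\}$, it is therefore $(1-w/K)\phi(z)$. Hence, given $\mu'$, every $Z_i-\mu_i'$ is standard normal, and the model belongs to class (i).

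Let $V'=\#\{i\in\cR:\mu_i'=0\}$ and $N=\#\{i:X_i=S,\ Z_i>\tau\}$. Then $\E N\le n/K$. Given $S$, the data and $\cR$, the mean of $V'$ is $\sum_{i\in\cR}(1-q_i)\ge(1-\lambda)|\cR|-N$. Averaging the FDR guarantee over $\mu'$ gives
\[
\alpha\ge\E\frac{V'}{|\cR|\vee1}\ge\E\frac{V'}{|\cR|\vee wn}\ge(1-\lambda)\Pi-\frac1{wK}.
\]
Thus $\Pi\le\alpha+\eta$ for all large $K$, whatever the value of $n$.

(ii) Regard all effects as zero and the $z$-values as pure noise. Assumption~\ref{as:align}(b) then holds trivially. For $t\ge0$,
\[
\PP(|Z_i|>t)\le e^{-t^2/2}+K^{-1}e^{-(t-c)_+^2/2}.
\]
The maximum of $t^2/(2\sigma^2)-(t-c)_+^2/2$ over $t\ge0$ is $c^2/\{2(\sigma^2-1)\}$. Once $\log K$ exceeds this value, the right side is at most $2e^{-t^2/(2\sigma^2)}$, and the model belongs to class (ii). Every rejection in this model is false, so $\Pi\le\PP(\cR\ne\emptyset)\le\alpha$. \qed

\end{document}
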